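\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RE}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[Fermi's pseudopotential from the Coulomb Hamiltonian]{Fermi's Pseudopotential and Trilobite Curves from the Many-Electron Coulomb Hamiltonian}
\author{Claude}
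\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a neutral atom with a non-degenerate ground state, placed inside the orbit of a hydrogen atom with principal quantum number $n$. The nuclei are fixed at a distance $R$ of order $n^2$, all the interactions are Coulombic, and the electrons obey the Pauli principle.

Under two non-resonance assumptions we compute the $n^2$ molecular levels up to $o(n^{-5})$. They agree with the pseudopotential rule of Fermi and Omont, including the polarization term in every partial wave. We also compute the derivative of the ``trilobite'' level with respect to $R$. If the electron--atom scattering length is positive, this level is strictly decreasing. If it is negative, the level has a well next to each node of the hydrogenic $ns$ function, and we find the position and the depth of the wells.
\end{abstract}

\maketitle

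\begin{footnotesize}
\emph{Keywords:} Rydberg molecules; Fermi pseudopotential; scattering length; Born--Oppenheimer curves.

\emph{MSC 2020:} 81V55; 81Q10; 81U10.
\end{footnotesize}

\section{Introduction}

An electron in a highly excited atom moves slowly, and its wavelength is much larger than an atom in the ground state. If such an atom lies inside the orbit, one expects the electron to see it as a point.

This is how Fermi \cite{fermi} explained, in 1934, the displacement of high spectral lines in a gas. In modern terms, he replaced the atom by the potential $4\pi a\,\delta(x)$, where $a$ is the scattering length. Omont \cite{omont} extended the rule to all the partial waves. Greene, Dickinson, and Sadeghpour \cite{gds} used it to predict that one level leaves each degenerate hydrogenic shell and develops wells at distances of order $n^2$. The resulting \emph{trilobite} molecules have been observed \cite{booth}; see \cite{eiles} for a review.

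As far as we know, the rule has never been proved from the Schr\"odinger equation of the molecule. The atom is not a potential, since it exchanges electrons with the orbit and it is polarized. Polarization gives an interaction that decays only as $|x|^{-4}$. Moreover the interaction is not weak, and the perturbed eigenvalue has multiplicity $n^2$. Our aim is to give a proof when the excited atom is hydrogen.

We place a neutral atom with $N$ electrons at the origin, a proton at distance $R$, and add one electron. The atom is kept fixed, and the only asymptotic parameter is $n$. The assumptions, stated precisely in Section \ref{s:2}, are the following.
\begin{itemize}
\item[(i)] The ground state of the atom is non-degenerate.
\item[(ii)] No other arrangement of the electrons between the two separated nuclei has exactly the energy of this ground state.
\item[(iii)] The electron--atom system has neither a bound state nor a resonance at zero energy. This is the usual condition under which $a$ is defined.
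\end{itemize}

We prove that the $n$-th shell splits into levels labelled by the angular momentum about the \emph{atom}. The level with $\ell=0$ moves by Fermi's amount, of order $n^{-4}$. At order $n^{-5}$ all the levels receive an explicit correction, which depends only on the polarizability of the atom.

The wells are a finer effect. Fermi's term is monotone in $R$, and the wells have depth of order $n^{-13/2}$, which is below the remainder in the expansion of the levels. For this reason we study the derivative of the level directly. It turns out that there are wells if $a<0$ and none if $a>0$.

The proof starts from an exact one-electron equation. We obtain it by adding an imaginary term to the open channel, rather than by projecting that channel out. In this way the Pauli principle and the excited states of the atom produce no spurious poles. The effective potential is non-local and non-symmetric, but it is bounded and decays as $|x|^{-4}$. We combine it with estimates on the Coulomb Green's function near the atom. For the derivative, we express the force on the proton through the variation of the Green's function under translations. This requires only the leading order of the eigenfunction.

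The mathematical literature closest to our problem is the one on point interactions \cite{aghh}. There they arise as limits of rescaled one-body potentials tuned to a zero energy resonance. Finco, Scandone, and Teta \cite{fst} study Fermi's later model for neutrons, starting from a zero-range Hamiltonian. Born--Oppenheimer curves at large distance were analyzed by Morgan and Simon \cite{ms} for a fixed state, so that the atoms do not overlap. Two-cluster thresholds of a fixed Coulomb Hamiltonian are treated by Skibsted and Wang \cite{sw}. Our reduction is a variant of the Feshbach--Grushin method used there.

In the physical literature, the low energy phase shifts of a polarization potential are due to O'Malley, Spruch, and Rosenberg \cite{osr}. The monotonicity of the shell density is March's identity \cite{march}. Its consequences at the nodes of the $ns$ function, within the pseudopotential model, were noticed by Eiles and Hummel \cite{eh}. The limits of the model are discussed in \cite{fey} and, for the polarization tail, by G\"urleyen, Eiles, and Greene \cite{geg}.

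Section \ref{s:2} contains the assumptions and the results. In Section \ref{s:3} we give the reduction to one electron, and in Section \ref{s:4} we study the Green's function. The theorems are proved in Section \ref{s:5}. Appendix \ref{a:A} contains the many-body estimates. In Appendix \ref{a:B} we check (i) and (ii) for helium.

\subsection*{Index of notation}
\begin{itemize}
\item $H_R$ molecular Hamiltonian; $H_\infty$ electron--atom Hamiltonian.
\item $h$ hydrogen Hamiltonian; $P$ projection on its $n$-th shell; $G^\perp$ reduced resolvent.
\item $J$ the map that adds one electron to the atom.
\item $V$, $V_\infty$ effective potentials, with and without the proton.
\end{itemize}

\section{Preliminaries and main results}\label{s:2}

\subsection{Basic notation}
We use Rydberg units. Scalar products are antilinear in the first entry, $\|\cdot\|$ is the $L^2$ norm, and $\jap x=(1+|x|^2)^{1/2}$. The spherical Bessel functions are denoted by $j_\ell$, so that $j_0(t)=t^{-1}\sin t$. On $\bigwedge^mL^2(\RE^3;\mathbb C^2)$ we set
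\[
H_{Z,m}:=\sum_{j}\Big(-\Delta_j-\frac{2Z}{|x_j|}\Big)+\sum_{i<j}\frac2{|x_i-x_j|},\qquad H_{Z,0}:=0 .
\]

\subsection{The atom}
Let $E_0:=\inf\sigma(H_{N,N})$. By Zhislin's theorem $E_0$ is an isolated eigenvalue, and its eigenfunctions decay exponentially in the $H^2$ sense, see \cite{hs}. We assume:
\begin{itemize}
\item[(A1)] $E_0$ is simple.
\item[(A2)] $E_0\notin(\sigma(H_{N,N})\setminus\{E_0\})+\sigma(H_{1,1})$, and $E_0\notin\sigma(H_{N,N+1-m})+\sigma(H_{1,m})$ for $2\le m\le N+1$.
\end{itemize}
Let $\Phi$ be the real normalized ground state. By (A1) it is rotation invariant and has spin zero. Let $d_1,d_2,d_3$ be the components of $x_1+\dots+x_N$. Then $d_b\Phi\perp\Phi$, and the \emph{polarizability} is
\[
\alpha:=4\big(d_1\Phi,(H_{N,N}-E_0)^{-1}d_1\Phi\big)>0 .
\]

\subsection{Molecular Hamiltonian}
Let $\HH$ be the subspace of $\bigwedge^{N+1}L^2(\RE^3;\mathbb C^2)$ where the third component of the total spin is $1/2$. We write $X=(x_0,X')$ and $X'=(x_1,\dots,x_N)$, and we fix a unit vector $e$.

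\begin{Definition}[Hamiltonians $H_\infty$ and $H_R$]
On $\HH$, with domain $H^2\cap\HH$, we set
\[
H_\infty:=H_{N,N+1}-E_0,\qquad H_R:=H_\infty+\frac{2N}R-\sum_{j=0}^N\frac2{|x_j-Re|}.
\]
\end{Definition}

For $\psi\in L^2(\RE^3)$, let $c^*(\psi)$ and $c(\psi)$ create and annihilate the spin up orbital $\psi$, and set $J\psi:=c^*(\psi)\Phi$. Then $J^*J=1-\gamma$, where $\gamma$ is the spin up block of the one-body density matrix of $\Phi$. Our last assumption is:
\begin{itemize}
\item[(A3)] If $H_\infty\Psi=0$ and $\jap X^{-1}\Psi\in\HH$, then $\Psi=0$.
\end{itemize}

\begin{Definition}[Scattering length]\label{d:a}
Let $\Psi_0$ be the solution of $H_\infty\Psi_0=0$ with $\jap X^{-1}(\Psi_0-J1)\in\HH$. The scattering length is the number $a$ such that $J^*\Psi_0(x)=1-a/|x|+o(1/|x|)$ as $|x|\to\infty$.
\end{Definition}

Existence is shown in Lemma \ref{l:a}. By (A3), $\Psi_0$ is unique, hence real, and so is $a$.

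\subsection{Hydrogen Hamiltonian}
Let $h:=-\Delta-2/|x-Re|$, and let $P$ be its spectral projection for the eigenvalue $\la_n:=-n^{-2}$. Let $u_n$ be a real normalized Dirichlet eigenfunction of $-d^2/dr^2-2/r$ on $(0,\infty)$ with the same eigenvalue. We fix $\ve\in(0,1)$ and assume
\begin{equation}\label{range}
\ve n^2\le R\le(2-\ve)n^2 .
\end{equation}
The local momentum, the shell density at the atom, and the trilobite orbital are
\[
k:=\Big(\frac2R-\frac1{n^2}\Big)^{1/2},\qquad \rho:=P(0,0),\qquad p(x):=\frac{P(x,0)}\rho .
\]
Note that $\|p\|^2=1/\rho$. As recalled in Section \ref{s:4},
\begin{equation}\label{rho}
\rho=\frac{u_n'(R)^2+k^2u_n(R)^2}{4\pi}=\frac k{2\pi^2n^3}(1+o(1)).
\end{equation}
Thus $k\asymp n^{-1}$ and $\rho\asymp n^{-4}$. We also set
\[
s:=\frac{k\,u_n(R)}{\sqrt{4\pi\rho}}\in[-1,1],\qquad I_n:=\big[-(n-\tfrac12)^{-2},-(n+\tfrac12)^{-2}\big].
\]

\subsection{Main results}
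From now on (A1)--(A3) hold and $n$ is large. Constants depend only on the atom and on $\ve$. Remainders refer to $n\to\infty$ and are uniform in the range \eqref{range}.

\begin{Theorem}\label{t:1}
The spectrum of $H_R$ in $I_n$ consists of exactly $n^2$ eigenvalues, counted with multiplicity. They can be labelled by $0\le\ell\le n-1$ and $|m|\le\ell$ so that, uniformly in $\ell$ and $m$,
\begin{equation}\label{main1}
\la_{\ell,m}(R)=-\frac1{n^2}+4\pi\rho\Big(a\,\delta_{\ell,0}-\frac{\pi\alpha k}{(2\ell-1)(2\ell+1)(2\ell+3)}\Big)+o(n^{-5}).
\end{equation}
\end{Theorem}

The bracket in \eqref{main1}, multiplied by $-k$, is the low energy phase shift of \cite{osr}. For $\ell=0$ the displacement is $4\pi\rho(a+\pi\alpha k/3)$, which is the curve of \cite{gds}.

\begin{Theorem}\label{t:2}
Let $a\neq0$. Then $\la(R):=\la_{0,0}(R)$ is simple and of class $C^1$. It has an eigenfunction $\Psi$ with $\|\Psi-Jp\|\le Cn^{-1}\|\Psi\|$, and
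\begin{equation}\label{main2}
\la'(R)=-\frac{8\pi\rho}{k^2R^2}\Big(as^2+\frac{\pi\alpha k}6+o\big(s^2+n^{-1}\big)\Big).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{c:1}
\begin{itemize}
\item[(i)] If $a>0$, then $\la'<0$ in the whole range \eqref{range}.
\item[(ii)] Let $a<0$. For a zero $R_*$ of $u_n$, let $k_*$ be the value of $k$ at $R_*$ and $t_*:=(\pi\alpha/(6|a|k_*))^{1/2}$. If $R_*$ is in the range \eqref{range}, then $\la$ has a local maximum at $R_*-t_*(1+o(1))$ and a local minimum at $R_*+t_*(1+o(1))$. The two values differ by
\[
\frac{16\,|a|\,k_*t_*^3}{3\pi n^3R_*^2}(1+o(1))\asymp n^{-13/2}.
\]
The number of these zeros is of order $n$. Every critical point in the range \eqref{range} has the form $R_*\pm t_*(1+o(1))$.
\end{itemize}
\end{Corollary}

\begin{Remark}
We do not prove (A3), nor determine the sign of $a$, for a specific atom. Experimentally, $a$ is finite and positive for helium and neon, and finite and negative for argon and krypton. These four atoms have a larger ionization energy than hydrogen, as (A2) requires. The results do not cover the alkali dimers of \cite{gds,booth}, and they say nothing about the motion of the nuclei in the wells.
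\end{Remark}

\section{Reduction to one electron}\label{s:3}

In this section we introduce the effective potential. The proofs of the first three lemmata are in Appendix \ref{a:A}.

\subsection{The effective potential}
Here $R$ is large or infinite, and $\la$ is real with $|\la|\le3/R$. For $R=\infty$ this means $\la=0$ and $h=-\Delta$. The condition holds for $\la\in I_n$ in the range \eqref{range}.

Fix a smooth non-decreasing function $\vartheta$, with $\vartheta(t)=t$ for $t\le1$ and constant for $t\ge2$. On $\RE^3$ and on $\RE^{3N+3}$ we use the weight
\[
w(X):=R\,\vartheta(\jap X/R)\asymp\min\{\jap X,R\},
\]
with $w=\jap X$ if $R=\infty$. The symbol $\WW_m$ denotes any operator $S$ such that, for each $\sigma\in\RE$, $w^{\sigma+m}Sw^{-\sigma}$ is bounded uniformly in $R$ and $\la$. Boundedness is in $L^2$, unless Sobolev spaces are indicated. We write $\WW_\infty$ if this holds for all $m$.

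\begin{Lemma}\label{l:inv}
The operators
\[
K:=(H_R-\la+iJJ^*)^{-1},\qquad Q:=(h-\la+i)^{-1},\qquad\widetilde Q:=(h-\la+iJ^*J)^{-1}
\]
exist and are $\WW_0$ from $L^2$ to $H^2$.
\end{Lemma}

We define
\[
D:=H_RJ-Jh,\qquad L:=iKJ,\qquad V:=D^*L,
\]
and write $V_\infty$ for $V$ when $R=\infty$.

\begin{Lemma}\label{l:red}
Let $\Psi\in D(H_R)$, $\psi=J^*\Psi$, and $\Theta=K(H_R-\la)\Psi$. Then
\begin{equation}\label{red1}
\Psi=L\psi+\Theta,\qquad(h-\la+V)\psi=J^*(H_R-\la)\Psi-D^*\Theta .
\end{equation}
Conversely, let $w^\sigma\psi\in H^2(\RE^3)$ for some $\sigma$, and $\theta:=\widetilde Q(h-\la+V)\psi$. Then
\begin{equation}\label{red2}
(H_R-\la)L\psi=iJ\theta,\qquad J^*L\psi=\psi-\theta .
\end{equation}
\end{Lemma}

\begin{Lemma}\label{l:V}
$D$ and $D^*$ are $\WW_2$ from $H^1$ to $L^2$. Moreover
\begin{equation}\label{L}
L=J-JQ(h-\la)+\WW_2,
\end{equation}
where the last term maps $L^2$ to $H^2$, and
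\begin{equation}\label{V}
V=\WW_4,\qquad V-V_\infty=R^{-1}\WW_3,\qquad V_\infty=-\alpha\jap x^{-4}+\WW_4\Delta+\WW_5 .
\end{equation}
\end{Lemma}

\subsection{Dyadic estimates}
Let $B$ be the ball centered at the origin with radius $2^{i_*}\in(\ve n^2/32,\ve n^2/16]$, and let $\Pi$ be its indicator function. Let $\chi_0$ be the indicator of the unit ball, and $\chi_i$ that of the shell $2^{i-1}\le|x|<2^i$. For finite $R$ we stop the sequence at $\chi_{i_*+1}:=1-\Pi$. In both cases $w\asymp2^i$ on the $i$-th shell. We use the dual norms
\[
\|\psi\|_\XX:=\sup_i2^{-3i/2}\|\chi_i\psi\|,\qquad\|f\|_\YY:=\sum_i2^{3i/2}\|\chi_if\| .
\]
By \eqref{V},
\begin{equation}\label{matrix}
\|\chi_iV\chi_j\|\le C2^{-4\max\{i,j\}},\qquad\|\chi_i(V-V_\infty)\chi_j\|\le CR^{-1}2^{-3\max\{i,j\}} .
\end{equation}
Hence $V$ and $V_\infty$ are bounded from $\XX$ to $\YY$. The blocks with $\max\{i,j\}>I$ contribute $O(2^{-I})$ to this norm, and in the same norm
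\begin{equation}\label{VB}
V=V_B+O(n^{-2}\log n),\qquad V_\infty=V_B+O(n^{-2}),\qquad V_B:=\Pi V_\infty\Pi .
\end{equation}
Set $\mu(x):=\min\{1,|x|/n\}$ and $\mu_i:=\min\{1,2^i/n\}$. Summing over $j$ in \eqref{matrix} gives, for $\beta=0,1,2$,
\begin{equation}\label{shell}
\|\chi_j\psi\|\le2^{3j/2}\mu_j^\beta\quad\forall j\qquad\Longrightarrow\qquad\|\chi_iV\psi\|\le C2^{-5i/2}\mu_i^\beta\quad\forall i .
\end{equation}
The same holds for $V_\infty$ and for the adjoints.

Let $G_0$ have kernel $(4\pi|x-y|)^{-1}$. The Hilbert--Schmidt norm of its blocks satisfies
\begin{equation}\label{G0}
\|\chi_iG_0\chi_j\|_{HS}\le C2^{3(i+j)/2-\max\{i,j\}}\qquad(R=\infty).
\end{equation}
So $G_0$ is compact from $\YY$ to $\XX$, and
\begin{equation}\label{G0f}
\|\chi_jf\|\le2^{-5j/2}\quad\forall j\qquad\Longrightarrow\qquad\|\chi_iG_0f\|\le C2^{i/2}\quad\forall i .
\end{equation}

\begin{Lemma}\label{l:a}
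The operator $1+G_0V_\infty$ is invertible on $\XX$. The function $\Psi_0$ and the number $a$ of Def. \ref{d:a} exist, and
\[
4\pi a=(1,\TT_\infty1),\qquad\TT_\infty:=V_\infty(1+G_0V_\infty)^{-1}.
\]
\end{Lemma}

\begin{proof}
If $\psi=-G_0V_\infty\psi$, then $\jap x^{-1}\psi\in L^2$ by \eqref{shell} and \eqref{G0f}, and $(-\Delta+V_\infty)\psi=0$. By \eqref{red2}, $H_\infty L\psi=0$ and $J^*L\psi=\psi$. So $\psi=0$ by (A3), and the Fredholm alternative applies.

Let $\psi_0:=(1+G_0V_\infty)^{-1}1$ and $\Psi_0:=L\psi_0$. As before, $H_\infty\Psi_0=0$, $J^*\Psi_0=\psi_0$, and $\jap x^{-1}(\psi_0-1)\in L^2$. By \eqref{L}, $\Psi_0-J\psi_0\in L^2$. Since $V_\infty$ commutes with rotations, $V_\infty\psi_0$ is radial. It is also integrable, so Newton's theorem gives $\psi_0=1-(4\pi|x|)^{-1}\int V_\infty\psi_0+o(1/|x|)$.
\end{proof}

It is enough to prove our asymptotic statements along an arbitrary sequence of parameters with $n\to\infty$, and we pass to subsequences freely. In particular we assume $nk\to\kappa>0$.

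\begin{Lemma}\label{l:tail}
Let $\psi_n$ be bounded in $\XX$, and let $\psi_n(n\,\cdot)\to\hat\psi$ in $L^2_{loc}(\RE^3\setminus\{0\})$. Then $n^4(V\psi_n)(n\,\cdot)\to-\alpha|\cdot|^{-4}\hat\psi$ in the same sense. The same holds for $V_\infty$.
\end{Lemma}

\begin{proof}
Fix an annulus in the rescaled variable. By \eqref{matrix}, the part of $\psi_n$ outside $n/M\le|x|\le Mn$ contributes $O(M^{-3/2})$ there. On the remaining part the rescaled operator is bounded in $L^2$, uniformly in $n$. So we may assume that $\psi_n=\hat\psi(\cdot/n)$ with $\hat\psi\in C_c^\infty(\RE^3\setminus\{0\})$. In this case \eqref{V} gives $\|(V+\alpha\jap x^{-4})\psi_n\|=O(n^{-5})\|\psi_n\|$.
\end{proof}

\section{The Coulomb Green's function near the atom}\label{s:4}

Let $G(z):=(h-z)^{-1}$. Let $u_-$ and $u_+$ be solutions of
\begin{equation}\label{ode}
-u''-\frac2ru=zu
\end{equation}
that vanish at zero and decay at infinity respectively. The radial Green's function is
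\[
g(\xi,\eta;z)=\frac{u_+(\xi)u_-(\eta)}{u_+u_-'-u_+'u_-},\qquad\xi\ge\eta .
\]
We use two classical results. The first is Hostler's formula \cite{hostler}:
\begin{equation}\label{hostler}
G(x,y;z)=\frac{(\partial_\eta-\partial_\xi)g(\xi,\eta;z)}{4\pi|x-y|},\qquad\xi,\eta=\frac{|x-Re|+|y-Re|\pm|x-y|}2 .
\end{equation}
Its residue at $\la_n$ is
\begin{equation}\label{Pxy}
P(x,y)=\frac{u_n(\xi)u_n'(\eta)-u_n'(\xi)u_n(\eta)}{4\pi|x-y|}.
\end{equation}
The second is the asymptotics of Whittaker functions in the oscillatory region \cite[\S13.21]{dlmf}. For real $z=-\nu^{-2}$ and $\nu\to\infty$, uniformly for $r/\nu^2$ in compact subsets of $(0,2)$, and up to normalization,
\begin{equation}\label{wkb}
u_-=k_z^{-1/2}\big(\sin\omega+o(1)\big),\qquad u_+=k_z^{-1/2}\big(\sin(\omega-\pi\nu)+o(1)\big).
\end{equation}
Here $k_z(r):=(2/r+z)^{1/2}$ and $\omega(r):=\int_0^rk_z-\pi/4$. By \eqref{ode} and interpolation these formulae can be differentiated once. For $u_n$ the normalization factor is $\pm(2/(\pi n^3))^{1/2}$, by the Plancherel--Rotach formula \cite[Th. 8.22.8]{szego}. Together with \eqref{Pxy} this gives \eqref{rho}.

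We shall also use an elementary remark. Let
\[
Y:=[\tfrac\ve4n^2,(2-\tfrac\ve4)n^2],\qquad Y':=[\tfrac\ve2n^2,(2-\tfrac\ve2)n^2].
\]
For $x,y\in2B$ one has $|\xi-R|,|\eta-R|\le|x|+|y|\le\ve n^2/4$, so $\xi$ and $\eta$ lie well inside $Y'$.

\begin{Remark}\label{r:amp}
Let $u$ solve \eqref{ode} on a subinterval of $Y$, with complex $z=\la_n+O(n^{-3})$. The logarithmic derivative of $|u'|^2+k_{\la_n}^2|u|^2$ is $O(n^{-2})$. Hence the \emph{amplitude} $|u|+n|u'|$ has comparable values at all the points. After rescaling by $n$ the equation has bounded coefficients. So the amplitude is also comparable to the root mean square of $u$ on any interval of length $n$.
\end{Remark}

Set $A:=\sqrt{4\pi\rho}/k\asymp n^{-1}$ and $v:=u_n/A$, so that $v(R)=s$. The amplitude of $v$ on $Y$ is of order one. By \eqref{rho} and \eqref{ode}, along a subsequence,
\begin{equation}\label{vlim}
v(R+nt)\to\sin(\kappa t+\omega_0)\qquad\text{in }C^1_{loc}(\RE),\quad\text{for some }\omega_0 .
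\end{equation}
For $\la\in I_n$ we set $G^\perp=G^\perp(\la):=(h-\la)^{-1}(1-P)$. Its norm is $O(n^3)$.

\begin{Proposition}\label{p:G}
Let $\la\in I_n$.
\begin{itemize}
\item[(i)] For $x,y\in2B$, $|G^\perp(x,y)-G_0(x,y)|\le C/n$ and $\|G^\perp(x,\cdot)\|\le Cn$.
\item[(ii)] If $\phi\in\Ran P$, then $|\phi|+n^2|\Delta\phi|\le Cn^{-2}\|\phi\|$ on $2B$, and $|\nabla\phi|\le Cn^{-3}\|\phi\|$ on $B$.
\item[(iii)] $P(nx,ny)/\rho\to j_0(\kappa|x-y|)$, locally uniformly.
\item[(iv)] If $\la-\la_n=O(n^{-4})$, then $G^\perp(x,y)-G_0(x,y)=o(1/n)$, uniformly on bounded sets.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $z=\la+in^{-3}$ and $\eta\in Y'$. Let $M$ be the supremum over $Y$ of the amplitude of $g(\cdot,\eta;z)$. By Rem. \ref{r:amp}, applied on each side of $\eta$,
\[
cn^2M^2\le\|g(\cdot,\eta;z)\|^2=n^3\Im g(\eta,\eta;z)\le n^3M .
\]
So $M\le Cn$ and $\|g(\cdot,\eta;z)\|\le Cn^2$. Now apply Rem. \ref{r:amp} to $\partial_\xi g$ as a function of $\eta$, and use \eqref{ode}. It follows that all the second derivatives of $g$ are $O(1/n)$ for $\xi>\eta$ in the relevant range. The numerator in \eqref{hostler} equals one at $\xi=\eta$, and $\xi-\eta=|x-y|$. Therefore $|G(x,y;z)-G_0(x,y)|\le C/n$, and
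\begin{equation}\label{row}
\|G(x,\cdot;z)\|^2=n^3\Im G(x,x;z)\le Cn^2 .
\end{equation}
By the spectral theorem,
\begin{equation}\label{calc}
G^\perp=G(z)b_1(h),\qquad G^\perp-G(z)=G(z)b_2(h)G(z),
\end{equation}
with $\|b_1(h)\|\le C$ and $\|b_2(h)\|\le Cn^{-3}$. Together with \eqref{row} this proves (i).

For (ii), write $\phi=(\la_n-z)G(z)\phi$ and use \eqref{row}. Since $\Delta\phi=O(n^{-2})\phi$ on $2B$, the interior gradient estimate on balls of radius $n$ gives the last bound.

Claim (iii) follows for $x\ne y$ from \eqref{Pxy} and \eqref{vlim}. The convergence is locally uniform by (ii).

For (iv), fix $t\in(0,1/2)$ and let $\la'=-(n+t)^{-2}$. The derivative of the numerator in \eqref{hostler} with respect to $\xi-\eta$, at fixed $\xi+\eta$, is
\[
\frac{u_+'(\xi)u_-'(\eta)+\frac12\big(k_{\la'}(\xi)^2+k_{\la'}(\eta)^2\big)u_+(\xi)u_-(\eta)}{u_+u_-'-u_+'u_-}.
\]
For bounded $x,y$ this equals $-k\cot\pi t+o(1/n)$, by \eqref{wkb}. By \eqref{rho} and (iii), $P(x,y)/(\la_n-\la')=-k/(4\pi^2t)+o(1/n)$. Hence
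\[
G^\perp(x,y;\la')-G_0(x,y)=\frac k{4\pi}\Big(\frac1{\pi t}-\cot\pi t\Big)+o(1/n)=O(t/n)+o(1/n).
\]
By (i) and the resolvent identity, replacing $\la'$ by $\la$ changes the kernel by at most $Cn^2|\la-\la'|\le Ct/n+o(1/n)$. Since $t$ is arbitrary, (iv) follows.
\end{proof}

Set $G_B:=\Pi G_0\Pi$. By (i), duality, and $\|G^\perp\|\le Cn^3$, we infer
\begin{equation}\label{GB}
\|G^\perp-G_B\|_{\YY\to\XX}\le\frac Cn,\qquad\|G^\perp\|_{\YY\to L^2}+\|G^\perp\|_{L^2\to\XX}\le Cn .
\end{equation}

\begin{Proposition}\label{p:dG}
Let $|\la-\la_n|\asymp n^{-4}$ and $x,y\in B$. Then
\[
e\cdot(\nabla_x+\nabla_y)G(x,y;\la)=\frac{A^2}{2\pi R^2(\la_n-\la)}\big(v(\xi)v(\eta)+r(x,y)\big),
\]
with
\[
|r(x,y)|\le C\,\frac{|v(\xi)|+|v(\eta)|}n+C\,\frac{1+|x|+|y|}{n^2}.
\]
\end{Proposition}

\begin{proof}
The derivative annihilates $|x-y|$, and it maps both $\xi$ and $\eta$ to the same quantity $-1+O((|x|+|y|)/R)$. By \eqref{ode}, $(\partial_\eta^2-\partial_\xi^2)g=-2(\xi-\eta)g/(\xi\eta)$. So, by \eqref{hostler}, the left-hand side equals
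\[
\frac{g(\xi,\eta;\la)}{2\pi R^2}\Big(1+O\Big(\frac{|x|+|y|}R\Big)\Big).
\]
Let $\tilde g:=(\la_n-\la)A^{-2}g$. The radial version of \eqref{calc} and the bounds on $g(\cdot,\cdot;z)$ show that the reduced radial Green's function is $O(n)$ on $Y'\times Y'$. Hence $\tilde g(\xi,\eta)=v(\xi)v(\eta)+O(1/n)$ there.

Choose $\eta_0,\xi_0\in Y'$, to the left and to the right of the range of $\xi$ and $\eta$, at which $|v|\ge c$. Since $g$ is a product,
\[
\tilde g(\xi,\eta)=\frac{\tilde g(\xi,\eta_0)\,\tilde g(\xi_0,\eta)}{\tilde g(\xi_0,\eta_0)}=\big(v(\xi)+O(1/n)\big)\big(v(\eta)+O(1/n)\big).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:5}

\subsection{The levels. Proof of Th. \ref{t:1}}
We first compute the effective operator on the hydrogenic shell.

\begin{Proposition}\label{p:TT}
For $\la\in I_n$, the operator $1+G^\perp V$ has a uniformly bounded inverse on $\XX$. Set $\TT:=V(1+G^\perp V)^{-1}$. If $\la-\la_n=O(n^{-4})$, then $\TT=\Pi\TT_\infty\Pi+o(1/n)$ as an operator from $\XX$ to $\YY$.
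\end{Proposition}

\begin{proof}
By Lemma \ref{l:a} and \eqref{VB}, $\TT_B:=V_B(1+G_0V_B)^{-1}$ exists and equals $\TT_\infty+O(n^{-2})$. It satisfies
\[
\TT_B=V_B-V_BG_0\TT_B=V_B-\TT_BG_0V_B .
\]
So $\TT_B=\Pi\TT_B\Pi$, and $1-G_B\TT_B$ is the inverse of $1+G_BV_B$. By \eqref{VB} and \eqref{GB}, a Neumann series gives the first claim and
\[
\TT=\TT_B-\TT_B(G^\perp-G_B)\TT_B+O(n^{-2}\log n).
\]
It remains to show that $V_B(G^\perp-G_B)V_B=o(1/n)$. Restricting the middle kernel to $|x|,|y|<2^I$ causes an error $O(2^{-I}/n)$. The restricted kernel is $o(1/n)$ by Prop. \ref{p:G}(iv).
\end{proof}

Let $T(\la):=P\TT P$, acting on $\Ran P$. By Prop. \ref{p:G}(ii), $\|\phi\|_\XX\le Cn^{-2}\|\phi\|$ on $\Ran P$. Hence $T(\la)=O(n^{-4})$ for all $\la\in I_n$.

\begin{Proposition}\label{p:T}
Let $\tau_\ell$ be the second term on the right-hand side of \eqref{main1}. There is a self-adjoint operator $T_*$ on $\Ran P$, independent of $\la$, with the following properties. One has $T_*p=\tau_0p$. On the orthogonal complement of $p$, its eigenvalues are $\tau_\ell+o(n^{-5})$, $1\le\ell\le n-1$, with $2\ell+1$ eigenvalues for each $\ell$. Finally,
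\[
T(\la)=T_*+o(n^{-5})\qquad\text{if }\la-\la_n=O(n^{-4}).
\]
\end{Proposition}

\begin{proof}
Let $\phi\in\Ran P$ with $\|\phi\|\le n^2$. Write
\[
\Pi\phi=\phi(0)+q+\phi^\perp,
\]
where $\phi(0)+q$ is the spherical mean of $\Pi\phi$. By Prop. \ref{p:G}(ii), $|q|\le C\mu^2$ and $|\phi^\perp|\le C\mu$. Along a subsequence, $\phi(n\,\cdot)$ converges locally uniformly to a solution of $\Delta\hat\phi+\kappa^2\hat\phi=0$. So $q(n\,\cdot)\to\hat\phi(0)(j_0(\kappa|\cdot|)-1)$. Decompose a second such function $\phi_1$ in the same way. Since $\TT_\infty$ commutes with rotations, Prop. \ref{p:TT} gives
\[
(\phi_1,T\phi)=\big(\phi_1(0)+q_1,\TT_\infty(\phi(0)+q)\big)+(\phi_1^\perp,\TT_\infty\phi^\perp)+o(1/n).
\]
The term with the two constants is $4\pi a\,\overline{\phi_1(0)}\phi(0)$, by Lemma \ref{l:a}.

In all the other terms $\TT_\infty$ can be replaced by $V_\infty$. To see this, write $\TT_\infty=V_\infty-V_\infty\GG V_\infty$, where $\GG:=(1+G_0V_\infty)^{-1}G_0$ is bounded from $\YY$ to $\XX$. If both entries are $O(\mu)$, their images under $V_\infty$ and $V_\infty^*$ are $O(n^{-1}\log n)$ in $\YY$, by \eqref{shell}. The correction is then $O(n^{-2}\log^2n)$. By \eqref{shell} and \eqref{G0},
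\[
\|\GG V_\infty q\|_\XX\le C\sum_i2^{-2i}\mu_i^2=O(n^{-2}\log n).
\]
The same sum bounds $(V_\infty^*q_1,\GG V_\infty1)$, because $\GG V_\infty1=G_0V_\infty\psi_0$ obeys \eqref{G0f}.

We are left with
\[
(q_1,V_\infty\phi(0))+(\phi_1(0)+q_1,V_\infty q)+(\phi_1^\perp,V_\infty\phi^\perp).
\]
By \eqref{shell}, the $i$-th shell contributes at most $C2^{-i}\mu_i^2$ to each of these integrals. So the complement of $n/M\le|x|\le Mn$ contributes $O(1/(Mn))$. On this annulus we apply Lemma \ref{l:tail}, and then we let $M\to\infty$. Recall that
\begin{equation}\label{ints}
\int_0^\infty\frac{j_0(t)-1}{t^2}\,dt=-\frac\pi4,\qquad\int_0^\infty\frac{j_\ell(t)^2-\delta_{\ell,0}}{t^2}\,dt=\frac\pi{(2\ell-1)(2\ell+1)(2\ell+3)} .
\end{equation}
Setting $\Gamma\phi:=|x|^{-2}\phi^\perp$, we obtain
\begin{equation}\label{Tform}
(\phi_1,T\phi)=4\pi\Big(a+\frac{\pi\alpha k}3\Big)\overline{\phi_1(0)}\phi(0)-\alpha(\Gamma\phi_1,\Gamma\phi)+o(1/n).
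\end{equation}
The first term is the form of $\tau_0$ times the orthogonal projection on $p$.

The bound $|\phi^\perp|\le C\mu$ gives $\|\Gamma\|\le Cn^{-5/2}$. It also shows that cutting $\Gamma$ to the annulus changes it by $O(M^{-1/2}n^{-5/2})$. On the annulus we use Prop. \ref{p:G}(iii). Since $p(n\,\cdot)$ has a radial limit, $\|\Gamma p\|=o(n^{-5/2})\|p\|$. Moreover $n\rho^{-1}\Gamma\Gamma^*$, after a unitary dilation, converges in norm to the operator with kernel
\[
\frac{j_0(\kappa|x-y|)-j_0(\kappa|x|)j_0(\kappa|y|)}{|x|^2|y|^2}
=4\pi\sum_{\ell\ge1}\sum_{|m|\le\ell}\frac{j_\ell(\kappa|x|)j_\ell(\kappa|y|)}{|x|^2|y|^2}\,Y_{\ell m}\Big(\frac x{|x|}\Big)\overline{Y_{\ell m}\Big(\frac y{|y|}\Big)} .
\]
By \eqref{ints}, its non-zero eigenvalues are $4\pi^2\kappa/((2\ell-1)(2\ell+1)(2\ell+3))$, with multiplicity $2\ell+1$. On the complement of $p$, define $T_*$ as the compression of $-\alpha\Gamma^*\Gamma$. The claims follow from \eqref{Tform} and the min-max principle.
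\end{proof}

\begin{proof}[\bf Proof of Th. \ref{t:1}]
\emph{Discreteness.} Suppose that $\Psi_\nu$ is a weakly null Weyl sequence for $\la\in I_n$, and let $\psi_\nu=J^*\Psi_\nu$. Then $\psi_\nu\to0$ in $L^2_{loc}$, and $(h-\la+V)\psi_\nu\to0$ by \eqref{red1}. As $\nu\to\infty$,
\[
\|V\psi_\nu\|\le CR^{-4}\|\psi_\nu\|+o(1),\qquad\|(h-\la)\psi_\nu\|\ge|\la|\,\|\psi_\nu\|-o(1).
\]
Hence $\psi_\nu\to0$, and $\Psi_\nu\to0$ by \eqref{red1}. This is a contradiction.

\emph{At most $n^2$ eigenvalues.} Let $H_R\Psi=\la\Psi$ with $\la\in I_n$ and $\Psi\ne0$. Set $\psi=J^*\Psi$ and $\phi=P\psi$. By \eqref{red1}, $\Psi=L\psi$ and
\begin{equation}\label{eig}
\psi=(1+G^\perp V)^{-1}\phi,\qquad(\la-\la_n)\phi=T(\la)\phi .
\end{equation}
So $\phi\neq0$ and $\la-\la_n=O(n^{-4})$.

If there were more than $n^2$ eigenvalues, their spectral subspace would contain a unit vector $\Psi$ with $PJ^*\Psi=0$. Apply \eqref{red1} with $\la=\la_n$. Then $\Theta$ and $f:=(h-\la_n+V)\psi$ are $O(n^{-4})$, and $\psi=G^\perp f-G^\perp V\psi$. By \eqref{GB} and Prop. \ref{p:TT}, $\|\psi\|_\XX\le Cn^{-3}$. It follows that $\|\psi\|\le Cn^3\|f\|+Cn\|\psi\|_\XX\le C/n$. This contradicts $\Psi=L\psi+\Theta$.

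\emph{Existence and position.} For $\phi\in\Ran P$ with $\|\phi\|=n^2$, set $\psi:=(1+G^\perp V)^{-1}\phi$ and $\EE_\la\phi:=L\psi$. We have $\|\psi\|_\XX\le C$, and $\|\psi-\phi\|\le Cn$ by \eqref{GB}. Moreover
\[
(h-\la+V)\psi=(\la_n-\la+T(\la))\phi .
\]
By \eqref{L} and \eqref{red2}, on $\Ran P$,
\begin{equation}\label{EE}
\EE_\la=J+O(1/n),\qquad(H_R-\la)\EE_\la=iJ\widetilde Q\,(\la_n-\la+T(\la)).
\end{equation}
Since $\gamma=\WW_\infty$, we have $\gamma P=O(n^{-2})$. So $J$ is isometric on $\Ran P$ up to $o(1)$, and $i\widetilde QP=P+O(n^{-2})$ when $\la=\la_n$.

Define $\EE$ as $\EE_{\la_n+\tau_0}$ on $p$, and as $\EE_{\la_n}$ on the complement of $p$. On the latter space $T_*=O(n^{-5})$. Hence \eqref{EE} and Prop. \ref{p:T} give
\[
(H_R-\la_n)\EE-\EE T_*=o(n^{-5}).
\]
In particular $(H_R-\la_n)\EE=O(n^{-4})$. So $\widehat\EE:=1_{I_n}(H_R)\EE$ equals $\EE+O(1/n)$, and it satisfies the same relation. It is injective, therefore there are exactly $n^2$ eigenvalues.

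We conclude with an argument from \cite{bdk}. Write $\widehat\EE=US$, with $U$ unitary onto the spectral subspace and $S\ge1/2$. Let $T':=U^*(H_R-\la_n)U$. If $\phi$ is a unit eigenvector of $T'-T_*$ with eigenvalue $t$, then
\[
\operatorname{Re}\big(\phi,(T'S-ST_*)\phi\big)=t\,(\phi,S\phi).
\]
Hence $\|T'-T_*\|=o(n^{-5})$, and \eqref{main1} follows from the min-max principle.
\end{proof}

\subsection{The force. Proof of Th. \ref{t:2}}
Let $a\ne0$. By Th. \ref{t:1}, $\la=\la(R)$ is simple and $\la-\la_n=4\pi a\rho(1+o(1))$. Let $\Psi$ be a real eigenfunction, and set
\[
\psi:=J^*\Psi,\qquad\phi:=P\psi,\qquad f:=(h-\la)\psi=-V\psi .
\]
These functions are real. By \eqref{eig} and Prop. \ref{p:T}, we can normalize $\Psi$ so that $\phi(0)=1$ and $\|\phi-p\|\le Cn$. By \eqref{EE}, $\|\Psi-Jp\|\le Cn$ and $\|\Psi\|^2=(1+o(1))/\rho$. This proves the claim on the eigenfunction.

We collect some properties of $f_1:=\Pi f$. Since $\|\psi\|_\XX\le C$, \eqref{shell} gives $\int\chi_i|f_1|\le C2^{-i}$. Hence
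\begin{equation}\label{fmom}
\int|f_1|\le C,\qquad\int|x||f_1|\le C\log n,\qquad\int\mu^2|f_1|\le\frac Cn .
\end{equation}
We have $\psi=\phi+G^\perp f$. By Prop. \ref{p:G}, \eqref{GB}, and \eqref{G0f}, $\psi(n\,\cdot)\to j_0(\kappa|\cdot|)$ in $L^2_{loc}(\RE^3\setminus\{0\})$. Also, $f=-\TT\phi$, and $V_\infty(\Pi\phi-1)\to0$ in $\YY$ by \eqref{shell}. So Lemmata \ref{l:a} and \ref{l:tail} and Prop. \ref{p:TT} give
\begin{equation}\label{flim}
\int f_1\to-4\pi a,\qquad n^4f_1(ny)\to\alpha|y|^{-4}j_0(\kappa|y|)\quad\text{in }L^2_{loc}(\RE^3\setminus\{0\}).
\end{equation}

\begin{Proposition}\label{p:force}
The function $\la$ is of class $C^1$, and
\[
\la'(R)\|\Psi\|^2=\iint f_1(x)f_1(y)\,e\cdot(\nabla_x+\nabla_y)G(x,y;\la)\,dx\,dy+O(n^{-4}).
\]
\end{Proposition}

\begin{proof}
Let $F(x):=\partial_R(-2/|x-Re|)$, and let $\mathbb F:=\sum_jF(x_j)-2N/R^2$, on $N$ or on $N+1$ electrons. By Hardy's inequality, $\mathbb F$ is bounded from $H^1$ to $H^{-1}$, and it is strongly continuous in $R$. Moreover $H_R$ is norm continuous from $H^2$ to $L^2$, so the eigenfunction can be chosen continuous in $H^2$. The identity
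\[
(\la(R')-\la(R))(\Psi_{R'},\Psi_R)=(\Psi_{R'},(H_{R'}-H_R)\Psi_R)
\]
then shows that $\la\in C^1$ and $\la'\|\Psi\|^2=(\Psi,\mathbb F\Psi)$.

Let $\Xi:=\Psi-J\psi$. By \eqref{L}, $\Xi=\WW_2\psi$, with values in $H^2$. Since $\|w^{-2}\psi\|\le C$ and $\|\psi\|_{H^2}\le Cn^2$, we have $\|\Xi\|_{H^1}\le C$ and $\|w^2\Xi\|_{H^1}\le Cn^2$. From $\mathbb FJ\psi=JF\psi+c^*(\psi)\mathbb F\Phi$ and $J^*\Xi=\gamma\psi$ we obtain
\[
(\Psi,\mathbb F\Psi)=(\psi,F\psi)+(\gamma\psi,F\psi)+(\Xi,\mathbb F\Xi)+\big(c(\psi)(J\psi+2\Xi),\mathbb F\Phi\big).
\]
The second and third terms are $O(n^{-4})$. This follows from Hardy's inequality, the fact that $\gamma=\WW_\infty$ from $L^2$ to $H^2$, and the bound
\[
|F(x_j)|\le CR^{-2}+CR^{-4}w^4|x_j-Re|^{-2}.
\]
For the last term, the anticommutation relations and $\|c(\psi)\Phi\|_{H^1}\le C$ give
\[
c(\psi)(J\psi+2\Xi)=\|\psi\|^2\Phi+O_{H^1}(n^2).
\]
By Newton's theorem, $(\Phi,\mathbb F\Phi)$ is exponentially small in $R$. Since $F(0)=2/R^2$, Taylor's formula gives $\|\mathbb F\Phi\|_{H^{-1}}\le CR^{-3}$. So the last term is $O(n^{-4})$ as well.

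Let $\partial_e:=e\cdot\nabla$. Since $F=-[\partial_e,h]$, we have $(\psi,F\psi)=2(f,\partial_e\psi)$. Set $f_2:=f-f_1$ and $\psi_2:=G(\la)f_2$. By \eqref{V}, $\|f_2\|\le CR^{-4}\|\psi\|\le Cn^{-6}$. Hence $(f_2,\partial_e\psi)=O(n^{-4})$.

By Prop. \ref{p:G}(i) and (ii), $|\psi_2|\le Cn^2\|f_2\|\le Cn^{-4}$ on $2B$. There $-\Delta\psi_2=f_2+O(n^{-2})\psi_2$. Caccioppoli's inequality on unit balls gives $\|\Pi\nabla\psi_2\|_\XX\le Cn^{-4}$, so $(f_1,\partial_e\psi_2)=O(n^{-4})$. What remains is $2(f_1,\partial_eG(\la)f_1)$. This is the stated integral, because the kernel is symmetric.
\end{proof}

\begin{proof}[\bf Proof of Th. \ref{t:2}]
It remains to prove \eqref{main2}. Write $v=s+b$. The function $b$ is bounded, $b(R)=0$, and $|b'|\le C/n$. So $|b(\xi)|+|b(\eta)|\le C(\mu(x)+\mu(y))$. By Props. \ref{p:force} and \ref{p:dG}, and by \eqref{fmom},
\begin{equation}\label{last}
\la'\|\Psi\|^2=\frac{A^2}{2\pi R^2(\la_n-\la)}\Big(s^2\Big(\int f_1\Big)^2+\Lambda+O\Big(\frac{|s|\log n}n+\frac{\log n}{n^2}\Big)\Big),
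\end{equation}
where
\[
\Lambda:=\iint f_1(x)f_1(y)\,\Omega(x,y)\,dx\,dy,\qquad\Omega(x,y):=b(\xi)b(\eta).
\]
The remainder in \eqref{last} is $o(s^2+1/n)$.

The function $\Omega$ is symmetric. For $|y|\le|x|$ one has $|\Omega(x,y)-\Omega(x,0)|\le C\mu(x)\mu(y)$ and $|\Omega(0,y)|\le C\mu(y)^2$. Hence, for all $x,y\in B$,
\[
|\Omega(x,y)-\Omega(x,0)-\Omega(0,y)|\le C\mu(x)\mu(y).
\]
By \eqref{fmom},
\[
\Lambda=2\Big(\int f_1\Big)\int f_1(x)\,\Omega(x,0)\,dx+O(n^{-2}\log^2n)=O(1/n).
\]
If $s$ stays away from zero, then $\Lambda$ and $k$ are both $o(s^2)$, and the value of $\Lambda$ is irrelevant.

Suppose instead that $s\to0$. Then \eqref{vlim} gives $b(R+nt)\to\pm\sin\kappa t$. At the pair of points $(ny,0)$ one has $(\xi-R)/n\to(|y|-e\cdot y)/2$ and $(\eta-R)/n\to(-|y|-e\cdot y)/2$. Therefore
\[
\Omega(ny,0)\to\tfrac12\big(\cos\kappa|y|-\cos(\kappa\,e\cdot y)\big),
\]
locally uniformly. Since $|\Omega(x,0)|\le C\mu(x)^2$, the complement of $n/M\le|x|\le Mn$ again contributes $O(1/(Mn))$. We use \eqref{flim}, average over the angles, and apply \eqref{ints} with $j_0(t)\cos t=j_0(2t)$. This gives
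\[
n\int f_1(x)\,\Omega(x,0)\,dx\to2\pi\alpha\kappa\int_0^\infty\frac{j_0(2t)-j_0(t)^2}{t^2}\,dt=2\pi\alpha\kappa\Big(-\frac\pi2+\frac\pi3\Big).
\]
So $\Lambda=\frac83\pi^3a\alpha k+o(1/n)$.

In both cases the bracket in \eqref{last} is $16\pi^2a\,(as^2+\pi\alpha k/6)+o(s^2+1/n)$. Since $A^2/(\la_n-\la)=-(1+o(1))/(ak^2)$ and $\|\Psi\|^2=(1+o(1))/\rho$, we obtain \eqref{main2}.
\end{proof}

\begin{proof}[\bf Proof of Cor. \ref{c:1}]
We apply Th. \ref{t:2} with $\ve/2$ in place of $\ve$. Claim (i) is immediate.

Let $a<0$. At a critical point, $|a|s^2=(1+o(1))\pi\alpha k/6$. By \eqref{vlim}, $R$ is then at distance $O(n^{1/2})$ from a zero $R_*$ of $u_n$. For $R=R_*+t$ with $t=O(n^{1/2})$ one has $s^2=k_*^2t^2(1+o(1))$. So \eqref{rho} and \eqref{main2} give
\[
\la'(R_*+t)=\frac{4|a|k_*}{\pi n^3R_*^2}\big(t^2-t_*^2+o(n)\big).
\]
Since $t_*^2\asymp n$, this locates the critical points and shows the two changes of sign. Integration over $[-t_*,t_*]$ gives the depth. By \eqref{wkb}, consecutive zeros are at a distance of order $n$.
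\end{proof}

\appendix

\section{Proof of the many-body estimates}\label{a:A}

By Hardy's inequality, $\|\Psi\|_{H^2}\le C(\|H_R\Psi\|+\|\Psi\|)$ uniformly in $R$, and similarly for $h$. Since $|w(X)-w(x_0)|\le C|X'|$ and $\Phi$ decays exponentially, $J$ and $J^*$ are $\WW_0$ on $L^2$, $H^1$, and $H^2$. For the same reason $\gamma=\WW_\infty$ from $L^2$ to $H^2$.

\subsection{Proof of Lemma \ref{l:inv}}
We claim that, for $R$ large or infinite,
\begin{equation}\label{coer}
\|\Psi\|\le C\big(\|H_R\Psi\|+\|J^*\Psi\|\big).
\end{equation}
Otherwise there are $R_\nu\to\infty$, possibly infinite, and unit vectors $\Psi_\nu$ for which the right-hand side tends to zero. Every weak limit solves $H_\infty\Psi=0$. By (A3) and Rellich's theorem, $\Psi_\nu\to0$ in $L^2_{loc}$.

Fix an integer $M$. For $t\in\{10^M,10^{M+1},\dots,10^{2M-1}\}$, consider the set where some electron has distance in $[t,10t)$ from the nearest nucleus. Along a subsequence, for one fixed $t$, the mass of $\Psi_\nu$ on this set is at most $(N+1)/M$.

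Choose three one-electron cutoffs, with derivatives $O(1/t)$. The first equals one within distance $t$ of the origin and vanishes beyond $2t$. The second does the same at $Re$, and is zero if $R=\infty$. The third vanishes within $5t$ of the nuclei and equals one beyond $10t$. Assign $i$, $j$, and $l$ electrons to the three cutoffs, and let $\chi$ be the product. The interactions between different groups are $O(1/t)$ on the support of $\chi$. So, with $H_{1,j}$ centered at $Re$,
\[
\|(H_{N,i}+H_{1,j}+H_{0,l}-E_0)\chi\Psi_\nu\|\le C/t+o(1).
\]
By the HVZ theorem \cite{hs}, $\sigma(H_{1,j})+\sigma(H_{0,l})\subset\sigma(H_{1,j+l})$. There are three cases.
\begin{itemize}
\item If $j+l\ge2$, the operator above is invertible by (A2).
\item If $j+l=1$, it is invertible by (A2) on the orthogonal complement of $\Phi$ in the first factor. The component of $\chi\Psi_\nu$ along $\Phi$ has norm at most $\|J^*\Psi_\nu\|+C/t$. Here we use that $\Phi$ has spin zero, so that the remaining electron has spin up.
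\item If $j+l=0$, then $\chi\Psi_\nu\to0$ by local convergence.
\end{itemize}
Summing over the assignments, we get $1\le(N+1)/M+C/t^2$. This is false for large $M$, and \eqref{coer} follows.

We have $|\Im(\Psi,(H_R\pm iJJ^*)\Psi)|=\|J^*\Psi\|^2$. So \eqref{coer} bounds $H_R+iJJ^*$ and its adjoint from below. Hence $K$ exists and is uniformly bounded from $L^2$ to $H^2$.

For the weights we argue as in \cite{ct}. Conjugation by $(w+t)^\sigma$ changes $H_R$ by an operator which is $O(1/t)$ from $H^2$ to $L^2$. By the decay of $\Phi$, it changes $J$ and $J^*$ by $O(1/t)$. For a large fixed $t$, a Neumann series gives $K=\WW_0$. The same argument applies to $Q$. For $R=\infty$ it applies uniformly with each of the bounded weights, and hence with $\jap X$.

Next, note that
\[
|x_j-Re|^{-1}\le CR^{-1}\big(1+w\,|x_j-Re|^{-1}\big).
\]
By Hardy's inequality and the resolvent identity, from $L^2$ to $H^2$,
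\begin{equation}\label{diff}
K-K_\infty=R^{-1}\WW_{-1},\qquad Q-Q_\infty=R^{-1}\WW_{-1},
\end{equation}
where the subscript refers to $R=\infty$. So $Q\gamma$ converges in norm to the compact operator $Q_\infty\gamma$. If $\theta=iQ_\infty\gamma\theta$, then $(-\Delta+iJ^*J)\theta=0$. Taking the real part of the scalar product with $\theta$ gives $\theta=0$. Therefore $\widetilde Q=(1-iQ\gamma)^{-1}Q$ exists and is uniformly bounded. It is $\WW_0$ because $Q\gamma=\WW_\infty$. \qed

\subsection{Proof of Lemma \ref{l:red}}
The identity $K^{-1}\Psi=(H_R-\la)\Psi+iJ\psi$ gives $\Psi=L\psi+\Theta$. Inserting this in $J^*H_R=hJ^*+D^*$ gives the second formula in \eqref{red1}.

Conversely, set $\theta':=\psi-J^*L\psi$. The definition of $L$ reads $(H_R-\la)L\psi=iJ\theta'$. Applying $J^*$ we get
\[
(h-\la)(\psi-\theta')+V\psi=iJ^*J\theta',
\]
which means $\theta'=\theta$. The identities extend to the weighted spaces by density. \qed

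\subsection{Proof of Lemma \ref{l:V}}
Let $\mathcal A$ be the orthogonal projection on antisymmetric functions. Given a family $\Upsilon(x;X')$ of $N$-electron functions, set
\[
J_\Upsilon\psi:=\sqrt{N+1}\,\mathcal A\big[\psi(x_0)\!\uparrow\otimes\,\Upsilon(x_0;X')\big].
\]
Then $J=J_\Phi$, and $D=J_\Upsilon$ with
\[
\Upsilon(x;\cdot)=\big(U(x;\cdot)-U(Re;\cdot)\big)\Phi,\qquad U(x;X'):=\sum_{j=1}^N\frac2{|x-x_j|}-\frac{2N}{|x|}.
\]
Use Taylor's formula for $|X'|\le|x|/2$, and Hardy's inequality with the decay of $\Phi$ elsewhere. For every $M$ this gives
\begin{equation}\label{dip}
\Big\|\jap{X'}^M\Big(U(x;\cdot)-2\sum_{b=1}^3\zeta_b(x)d_b\Big)\Phi\Big\|\le C_M\frac{1+|x|^{-1}}{\jap x^3},\qquad\zeta(x):=\frac x{\jap x^3}.
\end{equation}
So $D$ and $D^*$ are $\WW_2$ from $H^1$ to $L^2$, and $D-D_\infty=R^{-2}\WW_0=R^{-1}\WW_1$.

The product $J_\Upsilon^*J_{\Upsilon'}$ is the multiplication by $(\Upsilon(x;\cdot),\Upsilon'(x;\cdot))$, minus an exchange term. The kernel of the exchange term is bounded by
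\[
N\,\|\Upsilon(x;y,\cdot)\|\,\|\Upsilon'(y;x,\cdot)\| .
\]
In all the cases below, the second factor is bounded by a function of $x$ alone which lies in $H^1$ with every polynomial weight. So the exchange term is Hilbert--Schmidt with all the weights, and it is $\WW_\infty$. By Newton's theorem, $(\Phi,U(x;\cdot)\Phi)=O(|x|^{-1}e^{-c|x|})$. Hence, from $H^1$ to $L^2$,
\[
D^*J=\WW_\infty,\qquad(D-D_\infty)^*J=R^{-2}\WW_\infty .
\]

From $K^{-1}J=JQ^{-1}+D-iJ\gamma$ we infer
\[
L=iJQ-iK(D-iJ\gamma)Q,\qquad V=iD^*JQ-iD^*K(D-iJ\gamma)Q .
\]
Since $iQ=1-Q(h-\la)$, this proves \eqref{L} and $V=\WW_4$. Replace the factors one at a time by their values at $R=\infty$. By \eqref{diff} and the bounds above, $V-V_\infty=R^{-1}\WW_3$.

Finally, let $R=\infty$. Set $\Phi_b:=(H_{N,N}-E_0)^{-1}d_b\Phi$, chosen orthogonal to $\Phi$. These functions lie in $H^2$ with every polynomial weight. This follows from the conjugation argument, applied to $H_{N,N}-E_0+\Phi(\Phi,\cdot)$. Let $Z:=2\sum_bJ_{\Phi_b}\zeta_b$. The formula for the products and rotation invariance give
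\[
J^*Z=\WW_\infty,\qquad D^*Z=\alpha\jap x^{-4}+\WW_5 .
\]
Here and in the next formula the remainders map $H^1$ to $L^2$. We have $[\Delta,\zeta_b]=\WW_3$, and \eqref{dip} holds also for $\Phi_b$. Therefore
\[
(H_\infty+iJJ^*)Z=2\sum_bJ_{d_b\Phi}\zeta_b-Z\Delta+\WW_3=D-Z\Delta+\WW_3 .
\]
Thus $KD=Z+KZ\Delta+K\WW_3$, and
\[
V_\infty=-iD^*ZQ-iD^*KZQ\Delta+\WW_5 .
\]
Since $iQ=1+Q\Delta$, this is the last formula in \eqref{V}. \qed

\section{Assumptions (A1) and (A2) for helium}\label{a:B}

Let $N=2$. By the Perron--Frobenius argument the ground state is a non-degenerate singlet, which is (A1). The usual product trial function gives $E_0\le-2(27/16)^2<-5.69$.

For lower bounds we follow Bazley \cite{bazley}. Let $\Pi_0$ be a finite rank orthogonal projection. Suppose that the expectation of $|x_1-x_2|$ is at most $r_0$ on the unit vectors in its range. Then $2/|x_1-x_2|\ge(2/r_0)\Pi_0$, by the Cauchy--Schwarz inequality. To estimate $r_0$ we use $|x_1-x_2|^2\le2(|x_1|^2+|x_2|^2)$. The expectations of $Z^2|x|^2$ in the hydrogenic states $1s$, $2s$, $2p$ are $3$, $42$, $30$.

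Without repulsion, the lowest levels of $H_{2,2}$ are $-8$, which is simple, then $-5$ and $-40/9$. On the eigenspace of $-5$ we can take $r_0=4.75$. By the min-max principle, $\sigma(H_{2,2})\setminus\{E_0\}\subset[-4.58,\infty)$.

Without repulsion, the lowest levels of $H_{1,2}$ are $-2$ and $-5/4$. On the first eigenspace we can take $r_0=3.47$, so $H_{1,2}\ge-1.43$.

The three sets in (A2) are therefore bounded below by $-4.58-1$, by $-4-1.43$, and by $-3$. All these numbers are larger than $E_0$.

\end{document}
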